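# Harmonically Locked Double Upconversion for Superconducting Qubit Control with a Spur Bound at All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Double upconversion generates qubit drive signals from one waveform channel without mixer calibration, and has reached a spurious-free dynamic range (SFDR) of 70–72 dB. Existing frequency plans leave mixing products inside the output passband, where no filter can remove them. This paper presents a plan in which one RF source and a divider supply both local oscillators and the sample clock. At every output frequency, every mixing product then lies in a stopband or exactly on the carrier. We prove a bound on the total spurious power that requires no mixer linearity and falls in proportion to filter leakage. An explicit specification guarantees over 100 dB SFDR throughout 4.5–7 GHz. We also prove that the products on the carrier cause no variation between the pulses that generate Clifford gates, and that two filter pairs are the minimum for this band at the waveform frequencies used. The results are derived for a stated circuit model with an ideal clock. No circuit was built or simulated.

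## I. Introduction

Superconducting qubits are driven by shaped microwave pulses, and unwanted tones in those pulses cause coherent errors. Dearlove, Pakkiam and Fedorov [1] replaced the usual IQ mixer with two ordinary mixers and microstrip filters. Their circuit uses one arbitrary waveform generator (AWG) channel and two local oscillators (LOs), and tunes over 4.5–7 GHz. With shielding and extra filtering, it showed over 70 dB SFDR for tones at 5 and 6 GHz. Herrmann et al. [2] measured 72 dB at 6 GHz with another double conversion circuit. A recent direct synthesis system reports a non-harmonic SFDR of about 75 dB [3], the highest figure we know of for a qubit controller.

Both double conversion circuits hold the intermediate frequency fixed and tune the second LO. This leaves mixing products in the output passband. Once the filters are good enough, the SFDR meets a ceiling set by mixer linearity and drive power.

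This paper removes that ceiling by keeping all frequencies in fixed integer ratios. Several ingredients are known:

- Harmonically related mixer inputs are used to control spurs in frequency synthesisers [4], and running a converter at a quarter of its sample rate is a standard technique.
- Sliding-IF transceivers obtain one LO by dividing another [5].
- Page [6] showed that positive nonlinear resistors cannot generate subharmonics.
- Setting a gate's axis by delaying a pulse appears in [7]–[9]. Rower et al. [10] used commensurate timing of directly synthesised pulses to make counter-rotating errors identical from gate to gate.

The contributions here are a spur bound for the complete nonlinear chain including reflections, a continuously tunable plan that carries the timing symmetry through both mixers, and limits on the tuning range of any plan with the same spectral property.

## II. Design

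Fix an integer $p\ge2$ and put $q=p+1$. For a desired output frequency $f$, let $g=f/p^2$. The main design has $p=3$ and is shown in Fig. 1.

```
 +-------+-------[ divide by 3 ]------+------ RF source, 12g
 | 4g    | 4g                         | 12g
 v       v                            v
AWG --> (X) - pad - filter 1 - pad - (X) - pad - filter 2 --> f
     g                 3g                           9g
```

Fig. 1. **Locked double upconversion for $p=3$.** Each pad is a matched attenuator that transmits half the incident power.

The circuit operates as follows:

1. The RF source is set to $f_{\rm LO2}=pqg$.
2. Division by $p$ gives $f_{\rm LO1}=qg$. This is also the AWG sample rate, so one sample lasts $\tau=1/(qg)$.
3. The AWG plays a carrier at $f_{\rm IF}=g$. A continuous tone is a repeating pattern of $q$ samples.
4. Filter 1 selects $f_1=f_{\rm LO1}-g=pg$.
5. Filter 2 selects $f_{\rm LO2}-f_1=p^2g=f$.

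Only the RF source is retuned when $f$ changes within a filter band.

All products of the first mixer are multiples of $g$, and all products of $f_1$ with LO2 are multiples of $f_1$. At each stage, the nearest unwanted products therefore lie at $1\pm1/p$ times the wanted frequency. Fixed filters separate them throughout a band $[f_L,f_H]$ whenever

$$\rho=f_H/f_L<1+1/p. \tag{1}$$

## III. Implementation

### A. Filter Design Parameters

Two filter pairs with $\rho=5/4$ cover the range of [1], as listed in Table I. A given qubit needs only the pair containing its frequency.

| Frequency (GHz) | Lower band | Upper band |
|---|---|---|
| AWG carrier | 0.500–0.625 | 0.622–0.778 |
| LO1 and sample clock | 2.000–2.500 | 2.489–3.111 |
| Filter 1 passband | 1.500–1.875 | 1.867–2.333 |
| Filter 1 stopband edges | 1.250, 2.000 | 1.556, 2.489 |
| LO2 | 6.000–7.500 | 7.467–9.333 |
| Filter 2 passband | 4.500–5.625 | 5.600–7.000 |
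| Filter 2 stopband edges | 3.750, 6.000 | 4.667, 7.467 |

Table I. **Frequency plan for $p=3$.**

Both filters have the same specification up to frequency scaling. An order-$n$ Chebyshev bandpass prototype [11] has, at frequency $\nu$,

$$|S_{21}|^{-2}=1+\epsilon^2T_n(\Omega)^2,\qquad \Omega=\frac{\nu-f_Lf_H/\nu}{f_H-f_L}.$$

Over the stopbands $\nu\le2f_H/3$ and $\nu\ge4f_L/3$, the smallest value of $|\Omega|$ is

$$\Omega_s=\frac{4/3-3\rho/4}{\rho-1}.$$

For $\Omega\ge1$ we have $T_n(\Omega)\ge\frac12(\Omega+\sqrt{\Omega^2-1})^n$. With 0.5 dB ripple ($\epsilon^2=0.122$), the stopband rejection in dB is therefore

$$R\ge20n\log_{10}\!\left(\Omega_s+\sqrt{\Omega_s^2-1}\right)-15.16. \tag{2}$$

Table II lists orders that reach the 148 dB used in Section IV-A. Distributed versions of these filters also need lowpass sections to suppress their higher passbands.

| Pairs covering 4.5–7 GHz | $\rho$ | $\Omega_s$ | Order | Bound (2) |
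|---|---|---|---|---|
| 2 | 1.25 | 1.583 | 19 | 155 dB |
| 3 | 1.16 | 2.896 | 11 | 149 dB |
| 4 | 1.12 | 4.111 | 9 | 148 dB |

Table II. **Sufficient prototype filter orders.**

### B. Circuit Model

Signals are travelling waves referred to 50 Ω, and $\|x\|^2$ denotes the mean power of a wave $x$. We use three hypotheses.

**H1 (Clocking).** Both LO waves have period $\tau$, so they may contain harmonics and divider leakage. The AWG wave is determined by its samples, and delaying the samples by one place delays the wave by $\tau$. The analogue network is time invariant and has a unique steady-state response to its sources.

**H2 (Passive, shielded chain).** The sources, pads and load are matched, and the filters are linear. No mixer or filter supplies net mean power. Components couple only through the connections in Fig. 1.

**H3 (Incremental gain).** Take any two periodic operating states of the second mixer with a common period. The incident waves $a_j,a_j'$ and outgoing waves $b_j,b_j'$ at its three ports satisfy

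$$\sum_j\|b_j-b_j'\|^2\le2\sum_j\|a_j-a_j'\|^2. \tag{3}$$

H1 allows quantisation, converter distortion, and mixer nonlinearity with memory. Appendix A proves (3), with 1 in place of 2, for every mixer made of resistive diodes and linear passive parts. This holds at any drive level and with any diode mismatch. The factor 2 leaves a margin for effects such as nonlinear junction capacitance, for which H3 remains an assumption.

## IV. Results

### A. Spectra of Locked Double Upconversion

The frequency counting in Section II does not by itself bound the spurs. Tones leaking through filter 1 can mix back into the output passband at any order, and the filters reflect rejected tones into the mixers. The following theorem includes both effects. Define:

- $\eta_1$, the supremum of the power transmission of filter 1 at frequencies $kg$ with $p\nmid k$;
- $\eta_2$, the same for filter 2 at frequencies $kf_1$ with $k\ge0$ and $k\ne p$;
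- $U_1$ and $U_2$, the powers incident on the inputs of the two filters;
- $P$, the total power sent into the chain by the AWG and both LOs;
- $P_x$, the power in the LO2 wave at frequencies that are not multiples of $f_1$.

**Theorem 1.** *Let the AWG play a continuous tone.*

*(a) Under H1, the output contains only multiples of $g$. In particular, it has no spur in the interval $(f-g,f+g)$.*

*(b) Under H1–H3, with $\eta=\max(\eta_1,\eta_2)$, the total output power at all frequencies other than $f$ satisfies*

$$P_{\rm spur}\le2\eta_1U_1+\eta_2U_2+2P_x\le2(\eta P+P_x). \tag{4}$$

*Proof.* A delay of $q\tau=1/g$ leaves all sources unchanged. By time invariance and uniqueness, it leaves every wave in the circuit unchanged. This proves (a).

For (b), let $Q$ be the orthogonal projection onto the harmonics $kg$ with $p\nmid k$. Let $D$ be the delay by $1/f_1$, which multiplies harmonic $k$ by $e^{-2\pi ik/p}$. The sum $\sum_{m=0}^{p-1}|1-e^{-2\pi imk/p}|^2$ is zero if $p\mid k$ and is $2p$ otherwise. Parseval's identity gives

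$$\sum_{m=0}^{p-1}\|x-D^mx\|^2=2p\,\|Qx\|^2. \tag{5}$$

A delayed operating state of the second mixer is also an operating state. Apply (3) to the actual state and its delay by $D^m$, and sum over $m$. By (5),

$$\sum_j\|Qb_j\|^2\le2\sum_j\|Qa_j\|^2. \tag{6}$$

Let port 1 face filter 1, port 2 face filter 2, and port 3 receive LO2. Write $\beta_j=\|Qb_j\|$. Let $u$ be the wave incident on the input of filter 1, so that $\|u\|^2=U_1$. Each pass through a pad multiplies a wave by $1/\sqrt2$. With $S$ and $S'$ the scattering matrices of the two filters,

$$a_1=\tfrac1{\sqrt2}S_{21}u+\tfrac12S_{22}b_1,\qquad a_2=\tfrac12S'_{11}b_2 .$$

The filters commute with $Q$, and their reflection coefficients have modulus at most one. Setting $\sigma^2=\eta_1U_1/2$, we obtain

$$\|Qa_1\|\le \sigma+\tfrac12\beta_1,\qquad\|Qa_2\|\le\tfrac12\beta_2,\qquad\|Qa_3\|^2=P_x .$$

Substitute these into (6), drop $\beta_3^2$ from the left, and use $2(\sigma+\beta_1/2)^2\le4\sigma^2+\beta_1^2$:

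$$\beta_1^2+\beta_2^2\le4\sigma^2+\beta_1^2+\tfrac12\beta_2^2+2P_x .$$

Hence $\beta_2^2/2\le2\eta_1U_1+2P_x$. Because of the last pad, $\beta_2^2/2$ bounds the output power at frequencies that are not multiples of $f_1$. The multiples of $f_1$ other than $f$ contribute at most $\eta_2U_2$. This proves the first inequality in (4).

The pad before filter $j$ dissipates as much of the forward wave as it transmits, so it dissipates at least $U_j$. No component supplies net power, so $U_1+U_2\le P$. The second inequality follows. ∎

Part (a) needs neither filters nor shielding, because crosstalk within the circuit is part of the time-invariant network. For Table I, the empty interval extends at least 500 MHz on each side of the carrier. It therefore contains the 1–2 transition of a typical transmon.

Part (b) shows that, for carrier power $P_{\rm out}$,

$$\mathrm{SFDR}\ge10\log_{10}\frac{P_{\rm out}}{2(\eta P+P_x)}. \tag{7}$$

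**Corollary.** *Assume H1–H3. Let each LO supply 10 dBm and the AWG 0 dBm. Suppose that, across the tuning range, $P_{\rm out}\ge-30$ dBm, $P_x\le-140$ dBm, and the filters reject their stopbands by 148 dB, as in Table II. Then the SFDR exceeds 100 dB at every output frequency from 4.5 to 7 GHz, with harmonics counted as spurs.*

*Proof.* Here $P=21$ mW and $\eta<1.6\times10^{-15}$. Equation (4) gives $P_{\rm spur}<8.8\times10^{-14}$ mW, while $P_{\rm out}\ge10^{-3}$ mW. ∎

This budget allows 21 dB of loss in addition to the pads. It is conservative, since it takes no credit for mixer balance or LO isolation. At the same signal powers, 124 dB rejection and $P_x\le-120$ dBm guarantee 77 dB.

### B. Qubit Control with Locked Conversion

Some mixing products fall on the carrier and distort the pulse. A symmetry of the plan makes this distortion identical for $q$ different rotation axes. The reason is that

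$$f\tau=p^2/q=q-2+1/q, \tag{8}$$

so a delay of one sample shifts the carrier phase by $2\pi/q$.

Let the qubit Hamiltonian be $H_0+v(t)\hat n$, where $v$ is the circuit output. We allow any number of levels and make no rotating-wave approximation. With the AWG silent, $v$ has period $\tau$. Let $W$ be the idle propagator over one sample, and take the qubit states to be eigenvectors of $W$ with eigenvalues $w_0$ and $w_1$. This includes any dressing by LO leakage. The source is tuned to resonance, meaning $w_1/w_0=e^{-2\pi if\tau}$.

A pulse is a stored list of $K$ samples, including trailing zeros. We assume that the circuit has returned to its idle state by the end of the list.

**Theorem 2.** *Under H1 and these assumptions, let $V_k$ be the rotating-frame propagator of a pulse started at sample $k$. Let $\bar V_k$ be its block on the qubit subspace. Then*

$$\bar V_k=Z^k\bar V_0Z^{-k},\qquad Z=\mathrm{diag}(1,e^{2\pi i/q}). \tag{9}$$

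*The leakage, and the average fidelity to the correspondingly rotated target, are independent of $k$.*

*Proof.* A delay of $k\tau$ leaves both LOs unchanged. Delaying the samples therefore delays the whole output, including every nonlinear product. The laboratory-frame propagator $U$ of the pulse is thus the same for all $k$. In the frame of the idle evolution,

$$V_k=W^{-(k+K)}UW^k=W^{-k}V_0W^k .$$

The unitary $W$ preserves the qubit subspace and its complement. By (8), it acts on that subspace as $w_0Z^{-1}$, which gives (9). Average leakage and fidelity are unchanged when the gate and its target are conjugated by the same unitary. ∎

For $p=3$, calibrating one $X_{\pi/2}$ pulse in the usual way gives all four $\pi/2$ rotations about $\pm x$ and $\pm y$ with exactly the same error. These generate the single-qubit Clifford group. Selecting an axis costs at most three samples of waiting, or 1.5 ns.

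For $p=7$, the axes are spaced by $\pi/4$, so the $T$ gate also becomes an exact frame update. This version needs at most 1.15 GS/s, but requires $\rho<8/7$.

### C. Analysis of Limitations

*1) Tuning range.* Condition (1) restricts the band served by one filter pair. Some such restriction is unavoidable.

Consider any double conversion plan on $[f_L,f_H]$, and write $B=f_H-f_L>0$. Its AWG and LO frequencies may depend on $f$ in any way, even discontinuously. Each filter has one fixed passband, an interval of positive frequencies containing all wanted outputs of its stage. Call a stage *clean* at $f$ if no integer combination of its two input frequencies lies in its passband, apart from the wanted frequency. Call the plan clean if both stages are clean at every $f$.

**Theorem 3.**

*(a) If $f_1$ is fixed, the second stage is clean at only finitely many $f$.*

*(b) If all frequencies are proportional to $f$, with $f/f_{\rm IF}=G$, then a clean plan has $\rho<1+1/\sqrt G$.*

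*(c) Any clean plan with $f_{\rm IF}\le I$ has $I\ge B/(2N)$, where $N$ is the largest integer strictly below $f_L/B$.*

The proof is in Appendix B. Since our plan has $G=p^2$, part (b) shows that (1) is optimal among proportional plans. For 4.5–7 GHz, part (c) gives $N=1$ and $I\ge1.25$ GHz. Below that AWG frequency, no clean plan covers the band with one filter pair. The two pairs of Table I are therefore the minimum.

*2) Benchmarking performance.* In the nominal plan of [1], the product $2f_1=5.8$ GHz lies in the output passband for every setting of LO2. In [2], the product $2f_1-f_{\rm LO2}=12\ \mathrm{GHz}-f$ lies in the output passband for every $f$ in 4.5–7 GHz.

No bound of the form (4) can hold for those plans. Consider the mixer with $b_1=b_3=0$ and

$$b_2=c\left(e^{(a_1+a_3)/s}-1\right).$$

For small $c>0$, it is passive and satisfies H3 on bounded signals. For sinusoidal inputs of amplitudes $A_1$ and $A_3$, its $(m,n)$ product is proportional to $I_m(A_1/s)I_n(A_3/s)$, where $I_m$ is a modified Bessel function. This is positive, so the in-band products survive even perfect filters.

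The 72 dB of [2] was measured at $f=6$ GHz, where the product above coincides with the carrier. At that setting the AWG carrier, sample rate and both LOs are all multiples of 2 GHz. The present plan maintains such a relation at every output frequency.

| Scheme | LO sources | Off-carrier products in the passband | SFDR |
|---|---|---|---|
| Dearlove et al. [1] | 2 | At all but finitely many $f$ | Over 70 dB, measured at 5 and 6 GHz |
| Herrmann et al. [2] | 2 | At all but finitely many $f$ | 72 dB, measured at 6 GHz |
| This work | 1 and a divider | Only through leakage, bounded by (4) | Over 100 dB throughout 4.5–7 GHz, derived under the corollary's conditions |

Table III. **Comparison of double conversion schemes.**

*3) Products on the carrier.* Let the AWG samples be $\mathrm{Re}(z\omega^k)$ with $\omega=e^{2\pi i/q}$, and let $Y(z)$ be the complex output amplitude at $f$. Advancing by one sample gives $Y(\omega z)=\omega Y(z)$. If $Y$ has a Taylor expansion, it therefore contains $z^m\bar z^{\,n}$ only when $m-n\equiv1\pmod q$.

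Apart from the usual compression terms $z|z|^{2n}$, the lowest allowed distortion is $\bar z^{\,p}$. This term affects virtual $Z$ gates [12] whose angles are not multiples of $2\pi/q$. It also separates from the carrier if the AWG is digitally detuned. Frequency sweeps should therefore move the RF source, and frequency multiplexing is not covered by Theorem 1.

*4) Hardware requirements.* The AWG must accept a variable clock and place pulses with single-sample resolution. Each distinct qubit frequency needs its own clock. For $p=3$, the sample rate is 2.0–3.1 GS/s, above the 1–2 GS/s considered in [1].

H1 excludes noise, sidebands of the RF source, and pickup from unrelated clocks. Pickup of that kind limited [2], and it must be suppressed separately. The rejection and isolation in the corollary are also demanding. They would call for separate shielded enclosures, low-loss filters and a well-isolated divider.

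## V. Conclusion

Locking the sample clock and both LOs to one source removes the ceiling that mixer nonlinearity places on the SFDR of double upconversion. Under H1–H3, the spurious power from all orders together is at most $2(\eta P+P_x)$. This yields a specification for over 100 dB SFDR across 4.5–7 GHz with one AWG channel, one RF source and no mixer calibration. The same locking makes the pulses that generate Clifford gates exact delayed copies of one another. Confirming the specification in hardware remains to be done.

## Appendix A: Incremental Gain of Diode Mixers

Consider a mixer made of linear passive components and diodes whose current is a nondecreasing function of voltage. Take two periodic operating states with a common period. Their voltage and current differences satisfy Kirchhoff's laws, so Tellegen's theorem [13] gives

$$\sum_{\rm ports}\langle\Delta v\,\Delta i\rangle=\sum_{\rm components}\langle\Delta v\,\Delta i\rangle ,$$

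where the brackets denote a time average.

Each diode term is nonnegative by monotonicity. For a linear passive component, the difference of two states is itself a periodic state, so its term is also nonnegative. At a port, $a=(v+Z_0i)/(2\sqrt{Z_0})$ and $b=(v-Z_0i)/(2\sqrt{Z_0})$, which gives $\langle\Delta v\,\Delta i\rangle=\|\Delta a\|^2-\|\Delta b\|^2$. Hence $\sum_j\|\Delta b_j\|^2\le\sum_j\|\Delta a_j\|^2$.

## Appendix B: Proof of the Tuning Limits

Suppose the second stage is clean at $f$. The integer combinations of $f_1$ and $f_{\rm LO2}$ form an additive subgroup of the real line that contains $f$. A dense subgroup would place other products in the passband, so this subgroup is $h\mathbb Z$ for some $h>0$. Thus $f=nh$ and $f_1=rh$ for positive integers $n$ and $r$. Neither $f-h$ nor $f+h$ lies in $[f_L,f_H]$, so

$$h>\max(f-f_L,\;f_H-f)\ge B/2. \tag{10}$$

**(a)** By (10), $n<2f_H/B$ and $r<2f_1/B$. For fixed $f_1$, there are only finitely many possible values of $f=nf_1/r$.

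**(b)** At $f=f_L$, (10) gives $f_L/n>B$. Therefore

$$f/f_1=n/r\le n<1/(\rho-1).$$

In a proportional plan, $f_1$ sweeps a band of the same ratio $\rho$. The same argument applied to the first stage gives $f_1/f_{\rm IF}<1/(\rho-1)$. Multiplying the two inequalities gives $G<(\rho-1)^{-2}$.

**(c)** Neither $f_1-f_{\rm IF}$ nor $f_1+f_{\rm IF}$ lies in the first passband. That passband is an interval containing every value of $f_1$, so any two values of $f_1$ differ by less than $I$.

Put $x(f)=f_1(f)/f$, and let $r_0,n_0$ be the integers $r,n$ at $f=f_L$. Then $x(f_L)=r_0/n_0$, and (10) gives $n_0\le N$. If $x$ is constant, then

$$I>f_1(f_H)-f_1(f_L)=Br_0/n_0\ge B/N .$$

Otherwise, since the band is connected, there are arbitrarily close frequencies $f'$ and $f''$ with $x(f')=r_0/n_0\ne x(f'')$. Let $n''$ and $h''$ be the values of $n$ and $h$ at $f''$. Distinct fractions with denominators $n_0$ and $n''$ differ by at least $1/(n_0n'')$. Hence

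$$I>|f_1(f'')-f_1(f')|\ge\frac{f''}{n_0n''}-\frac{r_0}{n_0}|f''-f'| .$$

By (10), $f''/n''=h''>B/2$. Letting $|f''-f'|\to0$ gives $I\ge B/(2n_0)\ge B/(2N)$. ∎
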